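\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\mX}{\underline{m}^\infty_{X,M}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[{\L}ojasiewicz ideals: an elementary proof]{An elementary proof of Thilliez's theorem\\ on {\L}ojasiewicz ideals\\ in Denjoy-Carleman classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Thilliez characterized the principal {\L}ojasiewicz ideals of a strongly regular Denjoy-Carleman class by estimates on the reciprocal of a generator. We give a short, self-contained proof of his theorem which uses no functional analysis: the estimates are obtained by dividing a single series of cutoff functions by the generator. The proof also shows that the density assumption in one of his conditions is redundant, which answers a question raised in his paper.
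\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open and let $X$ be closed in $\Omega$. A smooth function is \emph{flat} on $X$ if its derivatives of all orders, including order $0$, vanish there. Such functions form an ideal $\underline{m}^\infty_X$ of $\mathcal{C}^\infty(\Omega)$. Whether they are all divisible by a function with zero set $X$ depends only on how fast that function decays near $X$. This is the principal case of a classical result on \emph{{\L}ojasiewicz ideals}.

\begin{thm}[{\cite[Section V.4]{Tou}}]\label{classical}
For $\varphi\in\mathcal{C}^\infty(\Omega)$ with zero set $X\neq\emptyset$ and $\mathcal{I}=\varphi\,\mathcal{C}^\infty(\Omega)$, the following are equivalent:
\begin{enumerate}
\item[$(A)$] On each compact subset of $\Omega$, we have $|\varphi|\geq C\dist(\cdot,X)^\nu$ for some $C>0$ and $\nu\geq1$.
\item[$(B)$] $\underline{m}^\infty_X\subset\mathcal{I}$.
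\item[$(C)$] $\underline{m}^\infty_X=\mathcal{I}\,\underline{m}^\infty_X$.
\end{enumerate}
\end{thm}

Thilliez \cite[Theorem 3.4]{Th} found the analogue of this statement in the Denjoy-Carleman class $\CM(\Omega)$ of a strongly regular sequence $M$. In his version, $(A)$ becomes a condition $(A')$ on all the derivatives of $1/\varphi$, and $(B)$ is supplemented by a density assumption on the zeros at which $\varphi$ is not flat. His proof is the only one we know of. Its central step, $(C')\Rightarrow(A')$, applies De Wilde's open mapping theorem in a (DFS)-space of flat test functions, and then uses the optimal cutoff functions of Bruna \cite{B} and Chaumat--Chollet \cite{CC}. The other steps rely on an inequality from \cite{CC} for the function $h_M$ associated with $M$, on the Hestenes lemma, and on an argument with formal power series.

In this note we prove the theorem (Theorem \ref{main} below) by calculus alone, without quoting any of these results. There are two main points. First, if $(A')$ fails along a sequence of points, then a sum of cutoff functions placed at these points is flat on $X$ and is not divisible by $\varphi$. Second, the cutoff functions needed for this can be built in a few lines from a tail of the sequence $M$. The first argument contradicts the bare inclusion corresponding to $(B)$. Hence the density assumption can be dropped, a question left open in \cite[Remark 3.5]{Th}.

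The ingredients have well-known sources. Summing bumps on disjoint balls is the classical way of proving $(B)\Rightarrow(A)$ in Theorem \ref{classical}. We show that this method does carry over to $\CM$, where it had seemed inapplicable \cite[Introduction]{Th}. Sums of building blocks also produce counterexamples to division by particular analytic functions; see \cite{BK} and the references there. Lemma \ref{cutoff} is a weak form of Bruna's result, for which \cite[Section 7]{Rai} gives a recent account, and its proof uses the standard infinite convolution of \cite[Theorem 1.3.5]{H}. Finally, Lemma \ref{flat} and the implication $(A')\Rightarrow(C')$ are the Taylor and Leibniz estimates of \cite{Th}, modified so as to keep a spare factor $\dist(x,X)^2$.

\section{Denjoy-Carleman classes}

\subsection{Notation}
The lengths of multi-indices $I,J,P,J_\nu\in\mathbb{N}^n$ are written $i,j,p,j_\nu$, and $D^J$ is the partial derivative of multi-order $J$. Balls and distances are euclidean. Boundaries are taken relative to $\Omega$. Functions may be real or complex valued.

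\subsection{Sequences}
Throughout, $M=(M_j)_{j\geq0}$ is \emph{strongly regular}. This means that it is increasing and logarithmically convex, that $M_0=1$, and that for some $A\geq1$ and all $j,k\geq0$,
\begin{equation}\label{sr}
M_{j+k}\leq A^{j+k}M_jM_k,\qquad
\sum_{l\geq k}\frac{M_l}{(l+1)M_{l+1}}\leq A\frac{M_k}{M_{k+1}}.
\end{equation}
Put $N_j=j!M_j$. Logarithmic convexity gives $M_jM_k\leq M_{j+k}$, and we have $j!k!\leq(j+k)!\leq2^{j+k}j!k!$. After doubling $A$, we therefore also have
\begin{equation}\label{N}
N_jN_k\leq N_{j+k}\leq A^{j+k}N_jN_k,\qquad
\sum_{l\geq k}\frac{N_l}{N_{l+1}}\leq A\frac{M_k}{M_{k+1}}.
\end{equation}
The ratios $M_k/M_{k+1}$ decrease, and their limit is $0$ since the series in \eqref{sr} converges. Hence the function
\[
h_M(t)=\inf_{q\geq0}t^qM_q
\]
satisfies $0<h_M(t)\leq1$ for $t>0$. We set $h_M(0)=0$ and $h_M(\infty)=1$.

\subsection{The classes}
A function $f\in\mathcal{C}^\infty(\Omega)$ lies in $\CM(\Omega)$ if each compact set $K\subset\Omega$ admits constants $C,\sigma>0$ with $|D^Jf|\leq C\sigma^jN_j$ on $K$ for all $J$. We write $\mX=\underline{m}^\infty_X\cap\CM(\Omega)$.

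Suppose that $|D^Iv(x)|\leq C_1\rho^iN_i$ and $|D^Jw(x)|\leq C_2\sigma^jN_j$ at some point $x$, for all $I$ and $J$. Since $N_iN_j\leq N_{i+j}$, the Leibniz formula gives
\begin{equation}\label{leibniz}
|D^P(vw)(x)|\leq C_1C_2(\rho+\sigma)^pN_p\quad\text{for all }P.
\end{equation}
In particular, $\CM(\Omega)$ is an algebra and $\mX$ is an ideal in it.

\subsection{Two basic properties}
The first lemma provides cutoff functions whose derivative bounds do not depend on the size of their support.

\begin{lem}\label{cutoff}
For every $\lambda>0$ there are a number $\tau>0$ and functions $u_r\in\mathcal{C}^\infty(\R^n)$, $r>0$, such that $u_r$ is supported in $\overline{B}(0,r/2)$, is equal to the constant $h_M(\lambda r)$ near $0$, and satisfies
\[
|D^Ju_r|\leq\tau^jN_j\quad\text{on }\R^n,\text{ for all }J.
\]
\end{lem}

\begin{proof}
Let $k\geq0$ be the least integer with $M_k/M_{k+1}\leq A\lambda r$. Multiplying the inequalities $A\lambda rM_{l+1}/M_l<1$ for $l<k$ gives $(A\lambda r)^kM_k\leq1$. Thus
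\begin{equation}\label{height}
h_M(\lambda r)\leq A^{-k}.
\end{equation}
Put $\varepsilon=(6\sqrt{n}A^2\lambda)^{-1}$ and $a_l=\varepsilon N_{k+l}/N_{k+l+1}$ for $l\geq0$. By \eqref{N}, the sum $s=\sum_l a_l$ is at most $\varepsilon A^2\lambda r=r/(6\sqrt{n})$.

Let $\mu_l$ be the uniform probability measure on $[-a_l,a_l]^n$. The convolution $\mu_0*\mu_1*\cdots$, that is, the law of a sum of independent vectors with laws $\mu_l$, is carried by $[-s,s]^n$. So the function
\[
\chi=\mathbf{1}_{[-2s,2s]^n}*\mu_0*\mu_1*\cdots
\]
equals $1$ on $[-s,s]^n$ and is supported in $[-3s,3s]^n\subset\overline{B}(0,r/2)$.

If $w$ is bounded and continuous, then $w*\mu_l$ is of class $\mathcal{C}^1$ and its first partial derivatives are bounded by $\sup|w|/a_l$. Indeed, each of them is the difference of the means of $w$ over two opposite faces of a cube, divided by $2a_l$. For any $j$ we have $\chi=w*\mu_0*\cdots*\mu_{j-1}$, where $w=\mathbf{1}_{[-2s,2s]^n}*\mu_j*\mu_{j+1}*\cdots$ is continuous and $0\leq w\leq1$. Using one factor for each differentiation, we see that $\chi$ is smooth and, by \eqref{N},
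\[
|D^J\chi|\leq\frac{1}{a_0\cdots a_{j-1}}=\varepsilon^{-j}\frac{N_{k+j}}{N_k}\leq A^k(A/\varepsilon)^jN_j.
\]
In view of \eqref{height}, we can take $u_r=h_M(\lambda r)\chi$ and $\tau=A/\varepsilon$.
\end{proof}

The second lemma measures the decay of flat functions.

\begin{lem}\label{flat}
Let $X\neq\emptyset$ be closed in $\Omega$, and put $d(x)=\dist(x,X)$. For $f\in\mX$ and $K\subset\Omega$ compact, there are $C,\lambda>0$ such that
\[
|D^If(x)|\leq C\lambda^iN_i\,d(x)^2\,h_M(\lambda d(x))\quad\text{for all }I\text{ and all }x\in K.
\]
\end{lem}

\begin{proof}
Choose $r>0$ such that $L=\{y\in\R^n:\dist(y,K)\leq r\}$ lies in $\Omega$. Choose $C_0,\sigma$ such that $|D^Jf|\leq C_0\sigma^jN_j$ on $L$ for all $J$, and put $\rho=\max(nA\sigma,1/r)$. Then, for $x\in K$ and every integer $q\geq0$,
\begin{equation}\label{taylor}
|D^If(x)|\leq C_0\rho^iN_i\,(\rho d(x))^qM_q.
\end{equation}
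This is clear if $d(x)\geq r$, because then $(\rho d(x))^qM_q\geq1$. If $d(x)<r$, a segment of length $d(x)$ in $L$ joins $x$ to a point of $X$. Taylor's formula at that point bounds $|D^If(x)|$ by $C_0\sigma^{i+q}N_{i+q}(nd(x))^q/q!$, and \eqref{taylor} follows from \eqref{N}.

Now replace $q$ by $q+2$ in \eqref{taylor}, use $M_{q+2}\leq A^{q+2}M_2M_q$, and take the infimum over $q$. This proves the lemma with $\lambda=A\rho$ and $C=C_0M_2\lambda^2$.
\end{proof}

\section{{\L}ojasiewicz ideals}

We recall Thilliez's substitute for condition $(A)$.

\begin{defin}[{\cite[Definition 3.1]{Th}}]
A non-zero function $\varphi\in\CM(\Omega)$ with zero set $X$ satisfies the \emph{$\CM$ {\L}ojasiewicz condition} if, for each compact $K\subset\Omega$ and each $\lambda>0$, there are $C,\sigma>0$ such that
\begin{equation}\label{loj}
|D^J(1/\varphi)(x)|\leq\frac{C\sigma^jN_j}{h_M(\lambda\dist(x,X))}\quad\text{for all }J\text{ and all }x\in K\setminus X.
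\end{equation}
\end{defin}

The equivalence of $(A')$, $(B')$ and $(C')$ below is \cite[Theorem 3.4]{Th}. Condition $(B'')$ is the addition made here.

\begin{thm}\label{main}
Let $\varphi\in\CM(\Omega)$ be non-zero, with zero set $X$, and let $\mathcal{I}=\varphi\,\CM(\Omega)$. Write $X_\infty$ for the set of points at which $\varphi$ is flat. The following are equivalent:
\begin{enumerate}
\item[$(A')$] $\varphi$ satisfies the $\CM$ {\L}ojasiewicz condition.
\item[$(B')$] $\mX\subset\mathcal{I}$, and $X\setminus X_\infty$ is dense in $\partial X$.
\item[$(B'')$] $\mX\subset\mathcal{I}$.
\item[$(C')$] $\mX=\mathcal{I}\,\mX$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is empty, each condition says that $1/\varphi\in\CM(\Omega)$. So assume $X\neq\emptyset$ and put $d(x)=\dist(x,X)$. Note that $\mathcal{I}\,\mX=\varphi\,\mX\subset\mX$, and that $(B')\Rightarrow(B'')$ is trivial. Three implications remain.

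\medskip
$(B'')\Rightarrow(A')$. Suppose that, for some $K$ and $\lambda$, no constants $C,\sigma$ satisfy \eqref{loj}. Trying $C=\nu^3$ and $\sigma=\nu$ for each integer $\nu\geq1$, we find a point $x_\nu\in K\setminus X$ and a multi-index $J_\nu$ such that, with $d_\nu=d(x_\nu)$,
\begin{equation}\label{bad}
\nu^{-2}h_M(\lambda d_\nu)\,|D^{J_\nu}(1/\varphi)(x_\nu)|>\nu^{1+j_\nu}N_{j_\nu}.
\end{equation}
Let $(x_\nu)_{\nu\in S}$ be a subsequence converging to a point $a\in K$, and let $u_r$ and $\tau$ be given by Lemma \ref{cutoff} for this $\lambda$. We construct $f\in\mX$ such that, for all large $\nu\in S$,
\begin{equation}\label{plateau}
f\text{ is equal near }x_\nu\text{ to a constant }c_\nu\geq\nu^{-2}h_M(\lambda d_\nu).
\end{equation}
If $a\notin X$, take $f(x)=u_{d(a)}(x-a)$. This function vanishes near $X$ and is a positive constant near $a$, which suffices since $h_M\leq1$.

If $a\in X$, then $d_\nu\to0$ along $S$. Thin out $S$ so that $d_{\nu'}<d_\nu/3$ whenever $\nu<\nu'$ in $S$, and put
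\begin{equation}\label{series}
f(x)=\sum_{\nu\in S}\nu^{-2}u_{d_\nu}(x-x_\nu).
\end{equation}
The term of index $\nu$ is supported in $\{d_\nu/2\leq d\leq3d_\nu/2\}$. These sets are pairwise disjoint, so \eqref{plateau} holds. They are also disjoint from $X$, so every term is flat on $X$. The derivative $D^J$ of the term of index $\nu$ is bounded by $\nu^{-2}\tau^jN_j$. Hence the series can be differentiated term by term, and $f\in\mX$.

By $(B'')$, we have $f=\varphi g$ with $g\in\CM(\Omega)$, say $|D^Jg|\leq C\sigma^jN_j$ on $K$. For large $\nu\in S$ we have $g=c_\nu/\varphi$ near $x_\nu$, so \eqref{bad} and \eqref{plateau} give
\[
\nu^{1+j_\nu}N_{j_\nu}<|D^{J_\nu}g(x_\nu)|\leq C\sigma^{j_\nu}N_{j_\nu}.
\]
This is impossible once $\nu\geq\max(C,\sigma)$.

\medskip
$(A')\Rightarrow(C')$. Let $f\in\mX$. For each multi-index $P$, put $g_P=D^P(f/\varphi)$ on $\Omega\setminus X$ and $g_P=0$ on $X$. Given a compact set $K\subset\Omega$, apply Lemma \ref{flat} to $f$, and then apply \eqref{loj} with the $\lambda$ provided by that lemma. The factors $h_M(\lambda d(x))$ cancel in \eqref{leibniz}, and we obtain $C'>0$ such that
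\begin{equation}\label{quotient}
|g_P(x)|\leq C'(\lambda+\sigma)^pN_p\,d(x)^2\quad\text{for all }P\text{ and all }x\in K.
\end{equation}
In particular, $g_P(x)=O(|x-a|^2)$ near each $a\in X$, so $g_P$ is differentiable at $a$ with zero differential. Thus every $g_P$ is differentiable on $\Omega$, and $D^Ig_P=g_{P+I}$ everywhere for $i=1$. It follows that $g=g_0$ is smooth, with $D^Pg=g_P$. As $d$ is bounded on compact sets, \eqref{quotient} shows that $g\in\mX$. Clearly $f=\varphi g$.

\medskip
$(C')\Rightarrow(B')$. The inclusion $\mX\subset\mathcal{I}$ is immediate. Also $X\setminus X_\infty\subset\partial X$, since $\varphi$ is flat on the interior of $X$. Suppose that a ball $B(a,r)$ centered at a point $a\in\partial X$ misses $X\setminus X_\infty$. Put $u(x)=u_r(x-a)$, with $u_r$ given by Lemma \ref{cutoff} for $\lambda=1$. At each point of $X$, either $\varphi$ or $u$ is flat, so $\varphi u\in\mX$. By $(C')$, we have $\varphi u=\varphi g$ with $g\in\mX$. Then $g=u$ on $\Omega\setminus X$, and also at $a$ by continuity. But $g(a)=0$ and $u(a)=h_M(r)>0$, a contradiction.
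\end{proof}

\begin{rem}
The implication $(B'')\Rightarrow(C')$ is the one asked about in \cite[Remark 3.5]{Th}. It was obtained there when $X$ is a real-analytic submanifold, by means of a factorization theorem for flat functions. Theorem \ref{main} gives it for an arbitrary zero set.
\end{rem}

\section{Additional properties}

\subsection{Closed ideals}
The series \eqref{series} also gives a direct proof of the first assertion of \cite[Proposition 4.4]{Th}. Here we use two standard facts that were not needed above. The reciprocal of a nowhere vanishing function of class $\CM$ is of class $\CM$ \cite{Rou}. Moreover, convergence for a norm $\sup_{J}\sup_\Omega|D^Jf|/(\tau^jN_j)$, with $\tau$ fixed, implies convergence in the usual topology of $\CM(\Omega)$; see \cite[Section 2]{Rai}.

\begin{prop}
If $\varphi\in\CM(\Omega)$ is non-zero and $\mathcal{I}=\varphi\,\CM(\Omega)$ is closed, then $\varphi$ satisfies the $\CM$ {\L}ojasiewicz condition.
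\end{prop}

\begin{proof}
The first fact settles the case $X=\emptyset$. In general, it shows that $\mathcal{I}$ contains every element of $\CM(\Omega)$ that vanishes near $X$. The function $f$ in the proof of $(B'')\Rightarrow(A')$ is either such an element or, by \eqref{series} and the second fact, a limit of such elements. So $f\in\mathcal{I}$, and this is the only use made of $(B'')$ in that proof.
\end{proof}

\subsection{Several generators}
The problem posed at the end of \cite{Th}, of extending the theory to finitely generated ideals, is not settled by our argument. With several generators, the coefficients expressing $f$ in terms of them are no longer determined by $f$ outside $X$, so the identity $g=c_\nu/\varphi$ has no direct counterpart.

\begin{thebibliography}{9}

\bibitem{BK} A. Belotto da Silva; A. Kiro, \emph{Division and noetherianity in quasianalytic Denjoy-Carleman classes}, preprint (2026), arXiv:2610.40265.

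\bibitem{B} J. Bruna, \emph{An extension theorem of Whitney type for non quasianalytic classes of functions}, J. London Math. Soc. 22 (1980), 495--505.

\bibitem{CC} J. Chaumat; A.-M. Chollet, \emph{Surjectivit\'e de l'application restriction \`a un compact dans des classes de fonctions ultradiff\'erentiables}, Math. Ann. 298 (1994), 7--40.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer Verlag, Berlin, 1983.

\bibitem{Rai} A. Rainer, \emph{Ultradifferentiable extension theorems: a survey}, Expo. Math. 40 (2022), 679--757; arXiv:2107.01061.

\bibitem{Rou} C. Roumieu, \emph{Ultradistributions d\'efinies sur $\mathbb{R}^n$ et sur certaines classes de vari\'et\'es diff\'erentiables}, J. Analyse Math. 10 (1962--1963), 153--192.

\bibitem{Th} V. Thilliez, \emph{{\L}ojasiewicz ideals in Denjoy-Carleman classes}, Studia Math. 217 (2013), 35--46. Statement numbers refer to arXiv:1210.6307.

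\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer Verlag, Berlin, 1972.

\end{thebibliography}

\end{document}
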